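\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\br}{\mathbf R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\ol}{\overline}
\newcommand{\mn}[1]{\Vert#1\Vert}
\newcommand{\w}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\wf}{WF}

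\numberwithin{equation}{section}

\begin{document}

\title[Optimal exponents]{The optimal exponents for nonsolvability at complex limit bicharacteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solvability of pseudodifferential operators at curves in the double characteristics which are limits of semibicharacteristics. Dencker proved nonsolvability when the imaginary part of the subprincipal symbol has a large sign change from $-$ to $+$ on the approximating curves. He assumed that the complex part of the normalized Hamilton field is $O(\kappa^{14/3})$ and that its derivative along a grazing Lagrangean space is $O(\kappa^{4/3})$, where $\kappa\to0$ is the length of the Hamilton field. We prove that the exponents can be replaced by $3$ and $1$, and that the result is false if either of these is lowered. More precisely, we obtain nonsolvability under three separate bounds, with exponents $2$, $3$ and $1$. Each is shown to be optimal by explicit solvable differential operators.
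\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a properly supported classical pseudodifferential operator of order $m$ on a $C^\infty$ manifold $X$ of dimension $n$. Let $p$ be its principal symbol and $H_p$ the Hamilton field of $p$. We shall study obstructions to solving the equation $Pu=f$ microlocally at the double characteristics $\Sigma_2=\{p=0,\ dp=0\}$.

If $P$ is of principal type, the only local obstruction is a violation of the Nirenberg--Treves condition $(\Psi)$. This condition forbids $\im ap$ to pass from negative to positive values along an oriented bicharacteristic of $\re ap$, for smooth $a\ne0$. Such bicharacteristics are called semibicharacteristics of $p$. The necessity of $(\Psi)$ is due to Moyer and H\"ormander, see \cite[Section~26.4]{Ho}, and the sufficiency to Dencker \cite{De:nt}.

At $\Sigma_2$ the subprincipal symbol $p_s$ gives further obstructions. Mendoza and Uhlmann \cite{MU} and Mendoza \cite{Me} treated real principal symbols with an indefinite transversally nondegenerate Hessian at an involutive manifold. They showed that solvability prevents $\im p_s$ from changing sign on the limits of the bicharacteristics. Dencker \cite{De:lim} extended this to real symbols for which the linearized Hamilton field is controlled along a field of Lagrangean spaces, called grazing. Operators for which the Hamilton field of the subprincipal symbol also matters are studied in \cite{De:sub, De:sub2, De:suf}. Related semiclassical quasimodes are constructed in \cite{Bo}.

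Complex principal symbols were treated by Dencker in \cite{De}. He considers semibicharacteristics $\Gamma_j\subset p^{-1}(0)$ converging to a curve $\Gamma\subset\Sigma_2$, so that $\kappa_j=\min_{\Gamma_j}|H_p|\to0$. In addition to the hypotheses of the real case, he assumes that the complex part of $H_p/|H_p|$ is $O(\kappa_j^{\alpha})$ on $\Gamma_j$ and that its derivative along the grazing Lagrangean spaces is $O(\kappa_j^\beta)$, where
\[
\alpha=14/3,\qquad \beta=4/3 .
\]
The conclusion is that $P$ is not solvable at $\Gamma$. To our knowledge these exponents have not been improved, and it has not been known whether any such rates are needed.

In this paper we determine the range of exponents for which the conclusion is true. It is
\[
\alpha\ge3,\qquad \beta\ge1 ,
\]
with the endpoints included, see Corollary~\ref{maincor}. Our main result, Theorem~\ref{mainthm}, is more precise: the exponent $3$ is only needed in the directions of the Lagrangean spaces, and $2$ suffices in the other directions. Theorem~\ref{sharpthm} shows that none of the three exponents can be lowered. Some rate is needed even when $\im p_s$ has a simple sign change on $\Gamma$ itself, see Example~\ref{simplex}.

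The exponents come from a scaling. We use wave packets of width $\kappa^2$ along the Lagrangean space and $\kappa^3$ across it, at frequencies of size $\kappa^{-5}|\log\kappa|$. At this scale $p$ is replaced by a cubic polynomial, and our hypotheses make its coefficients bounded. They do not make the imaginary part small, so it cannot be treated as a perturbation as in \cite{De}. We therefore move the packet to a nearby bicharacteristic and use only a part of the curve, chosen so that $\im p$ helps to localize the solution. The idea of changing the bicharacteristic goes back to Moyer, but we select it by averaging instead of by minimality. The effective Planck constant is only $1/|\log\kappa|$, so we need exponentially small errors. These are obtained by truncating an expansion in Hermite functions at high order, in the spirit of Hagedorn and Joye \cite{HJ}.

\section{Statement of results}

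We fix a Riemannian metric on $T^*X\setminus0$. All curves will lie in a fixed compact set, so this choice only affects constants. We write $A\ls B$ if $A\le CB$ with $C$ independent of $j$, and $A\cong B$ if $A\ls B\ls A$.

\begin{defn}\label{unifdef}
Let $a_j$, $j\ge1$, be homogeneous of degree $0$ and bounded in $C^\infty(T^*X\setminus0)$. Let $\Gamma_j$ be a compact oriented bicharacteristic interval of $\re a_jp$ on which $p=0$, $d\re a_jp\ne0$ and $|a_j|=1$. The family $\{\Gamma_j\}$ is \emph{uniform} if the curves lie in a fixed compact set and have bounded lengths, their arc length parametrizations are bounded in $C^\infty$, and their tangents are bounded away from the radial direction. A \emph{limit semibicharacteristic} is a $C^\infty$ limit $\Gamma\subset\Sigma_2$ of a subsequence which is either a point or an arc with injective projection to $S^*X$.
\end{defn}

This is the setting of \cite{De}, with the curves lifted from $S^*X$ and $a_j$ divided by its modulus. In the construction of the normal form in \cite[Section~3]{De} the curves are taken to be uniformly nonradial and uniformly embedded. We use these properties too, and have made them part of the definition. The injectivity is automatic for short curves.

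\begin{defn}[\cite{De:lim, De}]
A section of \emph{grazing Lagrangean spaces} of $\Gamma_j$ is a family of Lagrangean subspaces $L_j(w)\subset\operatorname{Ker} d\re a_jp(w)$, $w\in\Gamma_j$, which is invariant under the linearized flow of $H_{\re a_jp}$.
\end{defn}

Put $\kappa_j=\min_{\Gamma_j}|H_p|$. In the following conditions everything is evaluated on $\Gamma_j$, and $l$, $l'$ are arbitrary unit vectors in $L_j$. As in \cite{De:lim, De} we assume that $dH_p$ is $O(|H_p|)$ on $L_j$, that is,
\begin{equation}\label{graz}
|\hess p\,(l,\cdot)|\ls|H_p| .
\end{equation}
Since $L_j$ contains the tangent of $\Gamma_j$, this gives $|H_p|\cong\kappa_j$ on $\Gamma_j$. Our conditions on the complex part of the principal symbol are
\begin{align}
|d\im a_jp|&\ls\kappa_j^2\,|H_p|,\label{c2}\\
|d\im a_jp\,(l)|&\ls\kappa_j^3\,|H_p|,\label{c3}\\
|\hess\im a_jp\,(l,l')|&\ls\kappa_j\,|H_p|.\label{c1}
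\end{align}
The Hessians may be computed in any local coordinates, since a change of coordinates only adds terms bounded by the gradient.

Let $p_s=p_{m-1}+\frac i2\sum_k\partial_{x_k}\partial_{\xi_k}p$. We keep the condition of \cite{De} on $p_s$, which is that there are points $w_j\in\Gamma_j$ with
\begin{equation}\label{well}
\frac1{|\log\kappa_j|}\ \min_{w\in\partial\Gamma_j}\int_{w_j}^{w}\frac{\im a_jp_s}{|H_p|}\,ds\to\infty,\qquad j\to\infty .
\end{equation}
Here $s$ is the oriented arc length, so \eqref{well} requires a sign change from $-$ to $+$. By \eqref{c2}, $ds/|H_p|$ is the time element of $H_{\re a_jp}$ up to a factor $1+O(\kappa_j^4)$. On $p^{-1}(0)$ the symbol $p_s$ is invariant modulo $O(|H_p|)$ under conjugation with elliptic Fourier integral operators. Hence the integral in \eqref{well} is invariant modulo bounded terms.

\begin{defn}[{\cite[Definition~26.4.3]{Ho}}]
The operator $P$ is \emph{microlocally solvable} at a compact set $\Gamma\subset T^*X\setminus0$ if, for some $N$, every $f\in H^{loc}_{(N)}(X)$ admits $u\in\mathcal D'(X)$ with $\wf(Pu-f)\cap\Gamma=\emptyset$.
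\end{defn}

We can now state the main result. Condition $(\Psi)$ is not assumed.

\begin{thm}\label{mainthm}
Let $P\in\Psi^m_{cl}(X)$, and let $\{\Gamma_j\}$ be a uniform family of semibicharacteristics with grazing Lagrangean spaces $L_j$. If \eqref{graz}--\eqref{well} hold, then $P$ is not microlocally solvable at any limit semibicharacteristic of $\{\Gamma_j\}$.
\end{thm}

\begin{thm}\label{sharpthm}
Choose one of the conditions \eqref{c2}, \eqref{c3}, \eqref{c1}, and let $\varepsilon>0$. There is a differential operator $P$ on $\br^5$ with polynomial coefficients, and a uniform family $\{\Gamma_j\}$ with a limit semibicharacteristic $\Gamma$, such that:
\begin{enumerate}
\item the chosen condition holds with an extra factor $\kappa_j^{-\varepsilon}$ on the right;
\item all the other hypotheses of Theorem~\ref{mainthm} hold;
\item $P$ is microlocally solvable, and satisfies $(\Psi)$, in a neighborhood of\/ $\Gamma$.
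\end{enumerate}
\end{thm}

In place of \eqref{c2}--\eqref{c1}, the main theorem of \cite{De} assumes condition $(\Psi)$ and
\begin{gather}
|H_{\im a_jp}|\ls\kappa_j^\alpha|H_p|,\qquad |dp\wedge d\ol p|\ls\kappa_j^\alpha|H_p|^2,\label{da}\\
\big|\,d|_{L_j}(dp\wedge d\ol p)\big|\ls\kappa_j^\beta|H_p|^2\label{db}
\end{gather}
on $\Gamma_j$, with $\alpha=14/3$ and $\beta=4/3$. The second estimate in \eqref{da} follows from the first. We take $\beta\le\alpha$, so that \eqref{db} is independent of the coordinates.

\begin{cor}\label{maincor}
Let $0\le\beta\le\alpha$. The conditions \eqref{graz}, \eqref{well}, \eqref{da} and \eqref{db} imply nonsolvability at the limit semibicharacteristics if and only if $\alpha\ge3$ and $\beta\ge1$. This is so whether or not $(\Psi)$ is added to the hypotheses.
\end{cor}

\begin{exe}\label{simplex}
On $\br^5$, with coordinates $(t,x,y)$ and dual coordinates $(\tau,\xi,\eta)$, let
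\[
P=D_{y_1}^2D_t+D_{y_2}D_{x_1}^2+x_1^3D_{y_2}^3+i\big(x_2D_{y_1}^3-tD_{y_2}D_{x_2}^2+tD_{y_2}^2\big).
\]
Let $\Gamma_j$ be given by $|t|\le1/4$, $x=y=0$, $\tau=0$, $\xi=0$ and $\eta=(1/j,1)$. Then \eqref{graz} holds, $H_p/|H_p|$ converges to the real vector field $\partial_t$, and $p_s=it$ both on $\Gamma_j$ and on the limit $\Gamma$. Nevertheless $P$ is microlocally solvable at $\Gamma$, see Remark~\ref{lastrem}.
\end{exe}

We shall use solvability through the following lemma, in which $\mn{\cdot}_{(s)}$ is the Sobolev norm.

\begin{lem}\label{solvlem}
Let $P$ be microlocally solvable at $\Gamma\subset T^*Y$, where $Y\Subset X$ is open. Then there are $N$, $\nu$ and a properly supported pseudodifferential operator $A$ with $\wf(A)\cap\Gamma=\emptyset$ such that
\begin{equation}\label{solvest}
\mn u_{(-N)}\le C\big(\mn{P^*u}_{(\nu)}+\mn u_{(-N-n)}+\mn{Au}_{(0)}\big),\qquad u\in C_0^\infty(Y).
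\end{equation}
Moreover, $(\Psi)$ holds in a conic neighborhood of\/ $\Gamma$.
\end{lem}

\begin{proof}
The estimate is \cite[Lemma~26.4.5]{Ho}. By Rellich's theorem, its middle term can be replaced by a finite sum $\sum|\w{u,\phi_k}|$ with $\phi_k\in C_0^\infty$. The Hahn--Banach theorem then shows that every $f\in H^{loc}_{(N)}$ has the form $Pv+A^*g+\sum c_k\phi_k$ in $Y$. So $P$ is solvable at every compact subset of $T^*Y\setminus0$ which does not meet $\wf(A)$. On the other hand, let $a$ be homogeneous and nonzero on a bicharacteristic interval of $\re ap$, with $\im ap$ negative at the first endpoint and positive at the last. By \cite[Theorem~26.4.7]{Ho}, $P$ is not solvable at such an interval. Hence there is none near $\Gamma$.
\end{proof}

In Section~\ref{normal} we reduce $P^*$ to an evolution operator with a cubic Hamiltonian. In Section~\ref{choice} we choose the frequency and the bicharacteristic, and in Section~\ref{transp} we construct approximate solutions. These contradict \eqref{solvest}, as shown in Section~\ref{pfsect}. Theorem~\ref{sharpthm} and Corollary~\ref{maincor} are proved in Section~\ref{sharp}.

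\section{The normal form}\label{normal}

In Sections~\ref{normal}--\ref{pfsect} we assume that the hypotheses of Theorem~\ref{mainthm} hold, that $\Gamma_j\to\Gamma$, and that $P$ is microlocally solvable at $\Gamma$. The index $j$ is always large and will often be omitted. In particular $\kappa=\kappa_j\to0$.

We first straighten $\Gamma$. Let $V$ be the limit of the unit tangents of $\Gamma_j$, after passing to a subsequence, and let $\sigma$ be the symplectic form. The covector $\sigma(\cdot,V)$ vanishes on $V$ and, by Euler's identity, on the radial vector. Hence there is a real symbol, homogeneous of degree $1$, which vanishes on $\Gamma$ and has the Hamilton field $V$ there. A nonradial bicharacteristic interval with injective projection to $S^*X$ can be mapped to a segment $\{(t,0;0,\xi_0)\}$ in $T^*\br^n$ by a homogeneous canonical transformation \cite[Proposition~26.1.6]{Ho}. Solvability is preserved by conjugation with a corresponding elliptic Fourier integral operator \cite[Proposition~26.4.4]{Ho}. So we may assume that $X=\br_t\times\br_x^{n-1}$ and
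\[
\Gamma_j=\{(t,x_j(t);\tau_j(t),\xi_j(t)):\ t\in I\},\qquad |I|\ls1,
\]
oriented by increasing $t$. We extend $x_j$, $\tau_j$, $\xi_j$ to $\br$ with uniform bounds on all derivatives.

Next we straighten $\Gamma_j$. Let $\op$ denote the semiclassical Weyl quantization with parameter $h$, and let $S(1)$ be the class of symbols with all derivatives bounded, see \cite{Zw}. The unitary operator
\[
Uv(t,x)=e^{i(\vartheta(t)+\w{x-x_j(t),\xi_j(t)})/h}\,v(t,x-x_j(t)),\qquad\vartheta'=\tau_j+\w{x_j',\xi_j},
\]
quantizes the canonical transformation
\[
\chi(t,x;\tau,\xi)=\big(t,\,x+x_j;\ \tau+\tau_j+\w{x,\xi_j'}-\w{x_j',\xi},\ \xi+\xi_j\big),
\]
which maps $I\times\{0\}$ to $\Gamma_j$. It transforms compactly supported Weyl symbols by composition with $\chi$, modulo $O(h^2)$, uniformly in $j$.

Take $Y$ and $A$ as in Lemma~\ref{solvlem}. Choose a real $\psi\in C_0^\infty(T^*Y\setminus0)$ which is $1$ near $\Gamma$ and has support disjoint from $\wf(A)$. Choose $\phi\in C_0^\infty(Y)$ equal to $1$ near the projection of $\supp\psi$, and put
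\begin{equation}\label{BQ}
B=\phi\op(\psi\ol a_j),\qquad Q=U^{-1}h^mP^*BU .
\end{equation}
Until the end of Section~\ref{transp} we write $p$ for $(\psi a_jp)\circ\chi$, and $w=(x,\xi)$. By the calculus, $Q=\op(q)+O(h^\infty)$ on $L^2$, where $q=\ol p+hq_1$. Here $p$ and $q_1$ are bounded in $S(1)$, and $q_1=\ol{a_jp_s}\circ\chi+O(\kappa+h)$ on $I\times\{0\}$.

On $I\times\{0\}$ we now have $p=0$ and $d\re p=e(t)\,d\tau$, with $e\cong\kappa$. The conditions \eqref{graz}--\eqref{c1} become
\begin{equation}\label{hyp}
\begin{aligned}
|\hess p\,(l,\cdot)|&\ls\kappa,&\qquad|d\im p|&\ls\kappa^3,\\
|d\im p\,(l)|&\ls\kappa^4,&|\hess\im p\,(l,l')|&\ls\kappa^2 .
\end{aligned}
\end{equation}
Let $\Phi$ be the primitive of $-\im(a_jp_s)/e$ along the curve which has maximum $0$ on $I$. Let $t_0$ be a point where the maximum is attained. Then
\begin{equation}\label{Phi}
\Phi\le0=\Phi(t_0),\qquad|\Phi'|\ls\kappa^{-1},\qquad\max_{\partial I}\Phi/|\log\kappa|\to-\infty
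\end{equation}
by \eqref{well}. In particular $|I|\ge\kappa$.

The grazing space has the form $L(t)=\br\partial_t\oplus L'(t)$, where $L'(t)$ is Lagrangean in $\br^{2n-2}_w$. On $\{d\tau=0\}$, the $w$ component of the linearized flow of $H_{\re p}$, parametrized by $t$, is the flow $M(t)$ of the quadratic Hamiltonian
\[
b(t,w)=\partial_w^2\re p(t,0)(w,w)/2e(t).
\]
We normalize it by $M(t_0)=\operatorname{Id}$. Then $M(t)L'(t_0)=L'(t)$. Choose an orthogonal symplectic map $M_0$ taking $\{\xi=0\}$ to $L'(t_0)$, and put
\[
T(t)z=M(t)M_0(\kappa^2y,\kappa^3\eta),\qquad z=(y,\eta)\in\br^{2n-2}.
\]
This map multiplies the symplectic form by $\kappa^5$. We define a polynomial $F$ of degree at most $3$ in $z$ by
\begin{equation}\label{Fdef}
\kappa^5e\,F(t,z)=\sum_{k=1}^3\frac1{k!}\,\partial_w^k\ol p(t,0)(Tz)^k-e\,b(t,Tz).
\end{equation}

\begin{lem}\label{framelem}
For $t\in I$ and $|z|\le1$ we have
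\begin{equation}\label{frame}
|Tz|\ls\kappa^2,\qquad|\hess p\,(Tz,\cdot)|\ls\kappa^3,\qquad|b(t,Tz)|\ls\kappa^4 .
\end{equation}
The coefficients of $F$ are uniformly bounded, $F(t,0)=0$, and $\re F$ is homogeneous of degree $3$ in $z$.
\end{lem}

\begin{proof}
By \eqref{hyp}, the linear vector field $H_b$ satisfies
\begin{equation}\label{Hb}
|H_b(w)|\ls|w|+\kappa^{-1}\dist(w,L'(t)).
\end{equation}
Thus $|M(t)l|\cong|l|$ for $l\in L'(t_0)$. The distance from $w$ to a Lagrangean space is the maximum of $|\sigma(w,l)|$ over its unit vectors $l$. Since $M(t)$ is symplectic, it follows that $\dist(M(t)w,L'(t))\ls|w|$ for all $w$. Now \eqref{Hb} and Gronwall's lemma give $|M(t)w|\ls|w|/\kappa$. Therefore
\[
Tz=\kappa^2l+\kappa^3v,\qquad l\in L'(t),\quad|l|+|v|\ls1 .
\]
Together with \eqref{hyp} this gives \eqref{frame}. It also shows that $d\im p\,(Tz)$ and $\hess\im p\,(Tz,Tz)$ are $O(\kappa^6)$. The cubic term in \eqref{Fdef} is $O(\kappa^6)$ too. The real linear term vanishes, and the real quadratic terms cancel.
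\end{proof}

We now fix the relation between $h$ and $\kappa$:
\begin{equation}\label{Kdef}
h=\kappa^5/K,\qquad1\le K\le|\log\kappa|^2 .
\end{equation}
The number $K$ will be chosen in Section~\ref{choice}, and all estimates are uniform in it. Note that $F$ and $\Phi$ do not depend on $K$. For a polynomial $f(z)$ we write $f^w=f^w(y,D_y/K)$. Let $W(t_0)$ be a unitary metaplectic operator quantizing $T(t_0)$, and let $W(t)$ solve $hD_tW+b^w(t,x,hD_x)W=0$. Then $W(t)$ is unitary, it preserves $\cS(\br^{n-1})$, and
\begin{equation}\label{egorov}
W^{-1}f^w(x,hD_x)W=(f\circ T)^w,\qquad W^{-1}hD_tW=hD_t-(b\circ T)^w .
\end{equation}

The coefficients that appear will not be uniformly smooth in $t$, so we introduce the following classes. A family of functions on $I$ belongs to $\cO^\mu$ if
\[
|(\kappa\partial_t)^kf|\le C_{k,\varepsilon}\,\kappa^{\mu-\varepsilon}\qquad\text{for all }k\ge0,\ \varepsilon>0 .
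\]
We let $\cA^\mu$ consist of the operators $f^w$, where $f(t,z)$ is a polynomial in $z$ of degree bounded independently of $j$ and $K$, with coefficients in $\cO^\mu$. Then $\cA^\mu\cA^{\mu'}\subset\cA^{\mu+\mu'}$ and $[D_t,\cA^\mu]\subset\cA^{\mu-1}$. The class $\cO^0$ contains $K^{\pm1}$, $(e/\kappa)^{\pm1}$ and all uniformly smooth functions. The differential equation for $M$ then shows that the entries of $T$ are in $\cO^2$.

Since $|I|\ge\kappa$, the interpolation inequality
\[
\mn{f^{(k)}}_\infty\le C_l\big(\mn f_\infty+\mn f_\infty^{1-k/l}\mn{f^{(l)}}_\infty^{k/l}\big),\qquad k<l,
\]
holds in the variable $t/\kappa$. Taking $l$ large, we find that
\begin{equation}\label{interp}
f\in\cO^{\mu'}\text{ for some }\mu'\text{ and }f=O(\kappa^\mu)\quad\Longrightarrow\quad f\in\cO^\mu .
\end{equation}
Thus Lemma~\ref{framelem} gives $F^w\in\cA^0$ and $(b\circ T)^w\in\cA^4$.

We call a family $v\in C_0^\infty(I;\cS(\br^{n-1}))$ \emph{regular} if
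\[
\mn{y^\alpha(D_y/K)^\beta(\kappa\partial_t)^kv}\le C_{\alpha,\beta,k,\varepsilon}\,\kappa^{-\varepsilon}\mn v\qquad\text{for all }\alpha,\ \beta,\ k\text{ and }\varepsilon>0 .
\]
Here $\mn\cdot$ is the norm in $L^2(\br^n)$.

\begin{lem}\label{taylorlem}
Let $g$ be bounded in $S(1)$ and vanish of order $N$ where $(w,\tau)=0$. Then $\mn{\op(g)Wv}\ls\kappa^N\mn v$ for regular $v$.
\end{lem}

\begin{proof}
Let $Z_i$ be the components of $(w,\tau)$, and also their quantizations. By Taylor's formula, $g=\sum g_iZ_i$ with $g_i\in S(1)$ vanishing of order $N-1$. We have
\[
\op(g_iZ_i)=\op(g_i)Z_i+\tfrac{ih}2\op(\{g_i,Z_i\}),
\]
and the bracket vanishes of order $N-2$. By induction and $L^2$ boundedness, $\mn{\op(g)u}$ is bounded by a sum of terms $Ch^{(N-k)/2}\mn{Z_{i_1}\cdots Z_{i_k}u}$ with $k\le N$. If $u=Wv$, the last norm is $O(\kappa^k)\mn v$ by \eqref{egorov}. Since $h^{1/2}\le\kappa$, the lemma follows.
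\end{proof}

\begin{prop}\label{prepprop}
For every $N\ge4$ there are $N_1$ and an operator
\begin{equation}\label{Rdef}
R=c(t)+KF^w+R',\qquad c\in\cO^{-1},\quad\im c=\Phi'+O(1),\quad R'\in\cA^1,
\end{equation}
such that every regular family $v$ satisfies
\begin{equation}\label{prepest}
\mn{QWv}^2\ls\kappa^{2N}\mn v^2+\kappa^{-N_1}\mn{(D_t+R)v}\,\mn v .
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{taylorlem} we may replace $q$ by its Taylor polynomial $q^N$ of degree $N-1$ in $(w,\tau)$. This gives the differential operator
\[
\op(q^N)=\sum_kc_k^w(t,x,hD_x)(hD_t)^k,\qquad\sum_kc_k\tau^k=e^{(h/2i)\partial_t\partial_\tau}q^N .
\]
The last symbol is the Taylor polynomial of $\ol p$ plus $h$ times a polynomial with uniformly smooth coefficients. Denote the constant term of the latter by $e(t)c(t)$. Then
\[
ec=q_1(t,0)+\tfrac1{2i}\partial_t\partial_\tau\ol p(t,0)+O(h).
\]
The middle term is $O(\kappa)$, because $\partial_t\in L$. So $c$ has the properties in \eqref{Rdef}.

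By \eqref{hyp}, \eqref{Fdef}, \eqref{frame} and \eqref{interp},
\begin{align*}
(c_0\circ T)^w&\in hec+\kappa^5eF^w+e\,(b\circ T)^w+\cA^7,\\
(c_1\circ T)^w&\in e+\cA^3,\\
(c_k\circ T)^w&\in\cA^0,\qquad k\ge2 .
\end{align*}
In the first line the remainder comes from terms which are $O(|w|^4+h|w|)$. In the second we used that $\partial_\tau\im p$ and $\partial_\tau\partial_wp\,(Tz)$ are $O(\kappa^3)$. The coefficient of $(hD_t)^l$ in $(hD_t-(b\circ T)^w)^k$ belongs to $\cA^{4(k-l)}$. When we apply \eqref{egorov}, the two terms $\pm e\,(b\circ T)^w$ cancel. Since $1/(he)\in\cO^{-6}$, we obtain
\[
W^{-1}\op(q^N)W=he\sum_kA_kD_t^k,
\]
where
\[
A_0\in c+KF^w+\cA^1,\qquad A_1\in1+\cA^2,\qquad A_k\in\cA^{5k-6}\ \text{ for }k\ge2 .
\]

We divide this operator by $D_t+R$, where $R\in\cA^{-1}$. Put $G_0=1$ and $G_{k+1}=[D_t,G_k]-G_kR$. Then $G_k\in\cA^{-k}$, and $D_t^k-G_k$ is a left multiple of $D_t+R$. Hence
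\[
\sum_kA_kD_t^k=E\,(D_t+R)+S(R),\qquad S(R)=A_0-A_1R+\sum_{k\ge2}A_kG_k ,
\]
where $E$ is a polynomial in $D_t$ with coefficients in some $\cA^\mu$. For $R=c+KF^w$ we have $S(R)\in\cA^1$. If $\Delta\in\cA^\mu$, $\mu\ge1$, is added to $R$, then $G_k$ changes by an element of $\cA^{\mu-k+1}$. It follows that
\[
S(R+\Delta)\in S(R)-\Delta+\cA^{\mu+2}.
\]
Replacing $R$ by $R+S(R)$ finitely many times, we get $R$ of the form \eqref{Rdef} with $S(R)\in\cA^N$. Then $\mn{heS(R)v}\ls\kappa^N\mn v$. Finally, with $g=(D_t+R)v$, the regularity of $v$ gives
\[
\mn{Eg}^2\le\mn g\,\mn{E^*E(D_t+R)v}\ls\kappa^{-N_1}\mn g\,\mn v
\]
for some $N_1$ depending only on $N$. This proves \eqref{prepest}.
\end{proof}

\section{The choice of the bicharacteristic}\label{choice}

Let $\varphi_t$ be the Hamilton flow of $\re F$ with $\varphi_{t_0}=\operatorname{Id}$. Since $\re F$ is a cubic form with bounded coefficients, there is $\delta_0\in(0,1/4)$ such that $|\varphi_t(z)|\le2|z|$ for $|z|\le\delta_0$ and $t\in I$. For such $z$ we put
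\[
f(t,z)=\im F(t,\varphi_t(z)),\qquad\Phi_z(t)=\Phi(t)+K\int_{t_0}^tf(s,z)\,ds .
\]
The function $\Phi_z$ will govern the growth of a wave packet centered at $\varphi_t(z)$. Let $\omega(t)$ be the largest modulus of a coefficient of $\im F(t,\cdot)$, so that $|f(t,z)|\ls\omega(t)\ls1$. We look for a point $z$ and an interval on which $\Phi_z$ has a peak and $\int\omega\,dt$ is small.

\begin{lem}\label{psilem}
For every $|z|\le\delta_0$ there is $t_z\in I$ such that $f(t,z)\le C\kappa$ for $t<t_z$ and $f(t,z)\ge-C\kappa$ for $t>t_z$.
\end{lem}

\begin{proof}
Introduce coordinates $(t,z,\tilde\tau)$ by $w=T(t)z$ and $\tau=\kappa^5\tilde\tau-b(t,w)$. In these the symplectic form is $\kappa^5(d\tilde\tau\wedge dt+d\eta\wedge dy)$. For bounded $(z,\tilde\tau)$ we have $w=O(\kappa^2)$ and $\tau=O(\kappa^4)$. Taylor's formula, \eqref{hyp} and \eqref{frame} give
\[
\ol p=\kappa^5e(t)\big(\tilde\tau+F(t,z)+O(\kappa)\big),
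\]
with the same bound for the $(z,\tilde\tau)$ derivatives of the error. So $\re p=0$ is a graph over $(t,z)$, and its bicharacteristics satisfy $dz/dt=H_{\re F}+O(\kappa)$. The one starting over $(t_0,z)$ is therefore $\varphi_t(z)+O(\kappa)$, $t\in I$, and on it
\[
\im p=-\kappa^5e(t)\big(f(t,z)+O(\kappa)\big).
\]
By Lemma~\ref{solvlem}, this function is never positive after having been negative. This proves the lemma.
\end{proof}

\begin{lem}\label{avlem}
For $0<\delta\le\delta_0$ there is $c_\delta\in(0,1)$, independent of $j$, with the following property. Given two intervals $J_1,J_2\subset I$, there is a point $z$ with $|z|\le\delta$ and
\[
\int_{J_i}|f(t,z)|\,dt\ge c_\delta\int_{J_i}\omega\,dt,\qquad i=1,2 .
\]
\end{lem}

\begin{proof}
Let $B_\delta$ be the ball $|z|\le\delta$. The real polynomials of degree at most $3$ whose largest coefficient has modulus $1$ form a compact set, and each of them vanishes only on a null set. So we can choose $c_\delta$ such that, for each such polynomial $g$, the subset of $B_{2\delta}$ where $|g|<2c_\delta$ has measure at most $|B_\delta|/6$.

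Call $(t,z)$ bad if $|f(t,z)|<2c_\delta\omega(t)$. Since $\varphi_t$ preserves volume, the bad $z\in B_\delta$ have measure at most $|B_\delta|/6$ for each $t$. Consider the $z\in B_\delta$ for which the bad $t$ carry more than half of the measure $\omega\,dt$ on $J_i$. By Fubini's theorem they form a set of measure at most $|B_\delta|/3$. Any $z\in B_\delta$ outside these two sets will do.
\end{proof}

\begin{prop}\label{peakprop}
Let $0<\delta\le\delta_0$, let $\gamma>0$ be small, and put $\rho=(c_\delta\gamma)^{1/2}$. Let $\Lambda\ge1$. For large $j$ there are $K$ with $\Lambda|\log\kappa|\le K\le|\log\kappa|^2$, a point $z_0$ with $|z_0|\le\delta$, and a compact interval $J\subset I$, such that
\begin{equation}\label{peak}
\int_J\omega\,dt\le3\gamma,\qquad\max_{\partial J}\Phi_{z_0}\le\max_J\Phi_{z_0}-\rho^2K/2 .
\end{equation}
\end{prop}

\begin{proof}
For $k>0$ let $t_-(k)$ and $t_+(k)$ be the points nearest to $t_0$, on the left and on the right, where $\Phi=-k$. By \eqref{Phi} they exist for large $j$ if $k=O(|\log\kappa|)$. The intervals $I(k)=[t_-(k),t_+(k)]$ increase with $k$.

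Put $K_i=(4/\rho^2)^i\Lambda|\log\kappa|$. The sets $I(K_i)\setminus I(K_{i-1})$ are disjoint, and $\int_I\omega\,dt\le C$. So for some $1\le i\le C/\gamma+1$ the numbers $K=K_i$ and $K'=K_{i-1}=\rho^2K/4$ satisfy
\begin{equation}\label{pigeon}
\int_{I(K)\setminus I(K')}\omega\,dt\le\gamma .
\end{equation}

Suppose first that $\int_{I(K')}\omega\,dt\le2\gamma$. Then we take $z_0=0$ and $J=I(K)$. Since $\Phi_0=\Phi$, we get \eqref{peak}.

Otherwise, $I(K')$ contains disjoint intervals $J_1=[t_-(K'),t_1]$ and $J_2=[t_2,t_+(K')]$ with $\int_{J_i}\omega\,dt=\gamma$. Choose $z_0$ by Lemma~\ref{avlem}, so that $\int_{J_i}|f(t,z_0)|\,dt\ge\rho^2$ for $i=1,2$.

If $t_{z_0}\le t_2$, then $\int_{J_2}f(t,z_0)\,dt\ge\rho^2-C\kappa$ by Lemma~\ref{psilem}. We take $J=[t_2,t_+(K)]$. Since $\Phi(t_2)\le0$,
\[
\Phi_{z_0}(t_+(K'))-\Phi_{z_0}(t_2)\ge-K'+K(\rho^2-C\kappa)\ge\rho^2K/2 .
\]
For small $\gamma$ we also get from \eqref{pigeon} that
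\[
\Phi_{z_0}(t_+(K'))-\Phi_{z_0}(t_+(K))\ge K-K'-C\gamma K\ge K/2 .
\]
This gives \eqref{peak}.

If $t_{z_0}>t_2$, then $t_{z_0}>t_1$ and $\int_{J_1}f(t,z_0)\,dt\le-\rho^2+C\kappa$. We then take $J=[t_-(K),t_1]$ and compare the values at its endpoints with $\Phi_{z_0}(t_-(K'))$ in the same way.
\end{proof}

\section{The transport equation}\label{transp}

We shall solve $(D_t+R)v=0$ approximately by a wave packet of radius about $\rho$ centered at $\varphi_t(z_0)$. The integrated effect of $\im F$ on the shape of the packet is then $O(\gamma\rho K)$. For small $\gamma$ this is much less than the height $\rho^2K/2$ of the peak.

\begin{prop}\label{transprop}
Let $R$ be as in \eqref{Rdef}, and let $N_2>0$. For large $j$ there are $K$ satisfying \eqref{Kdef} and $v\ne0$, forming a regular family, such that
\[
\mn{(D_t+R)v}\le\kappa^{N_2}\mn v .
\]
\end{prop}

\begin{proof}
Let $r\ge3$ be a bound for the degree of the symbol of $R$. We apply Proposition~\ref{peakprop} with constants $\delta$, $\gamma$, $\Lambda$, to be chosen in this order. Put $z(t)=\varphi_t(z_0)$. Hamilton's equations show that its components are in $\cO^0$.

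We first translate $z(t)$ to the origin. Let $\ell(t,z)=\partial_z\re F(t,z(t))\,z$. Let $V(t)$ be the unitary solution of $D_tV+K\ell^wV=0$ for which $V(t_0)$ is the phase space translation by $z_0$. Then $V^{-1}g^wV=g(z(t)+\cdot)^w$ for every polynomial $g$. So conjugation by $V$ preserves the classes $\cA^\mu$ and changes $D_t$ by an element of $\cA^0$. We obtain
\[
V^{-1}(D_t+R)V=D_t+\tilde c(t)+G(t),\qquad G\in K\tilde F^w+\cA^1,
\]
where $\tilde c\in\cO^{-1}$, $\im\tilde c=\Phi_{z_0}'+O(1)$, and
\[
\tilde F(t,z)=F(t,z(t)+z)-F(t,z(t))-\ell(t,z).
\]
Recall that $\re F$ is a cubic form and that $|z(t)|\le2\delta$. Hence the linear, quadratic and cubic coefficients of $\tilde F$ are $O(\omega(t))$, $O(\omega(t)+\delta)$ and $O(1)$, respectively. There is no constant term.

Let $\cH_k$ be the space of polynomials of degree at most $k$ times $e^{-K|y|^2/2}$. Writing $y_i$ and $D_{y_i}/K$ in terms of creation and annihilation operators, we see that they map $\cH_k$ to $\cH_{k+1}$ with $L^2$ norm at most $(2(k+1)/K)^{1/2}$. Put
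\[
k_0=\lfloor\rho^2K/r\rfloor,\qquad\cH=\cH_{rk_0},
\]
and let $\Pi$ be the orthogonal projection on $\cH$. For large $j$, the norm of $G(t)\colon\cH\to L^2$ is at most
\[
\beta(t)=CK\big(\rho\,\omega(t)+\delta\rho^2+\rho^3\big)+1,
\]
where $C$ is independent of $\delta$, $\gamma$ and $\Lambda$. By \eqref{peak},
\[
\int_J\beta\,dt\le C'\rho^2K\big((\gamma/c_\delta)^{1/2}+\delta+\rho\big)+C' .
\]
We choose first $\delta$ and then $\gamma$ so small that, for large $j$,
\begin{equation}\label{small}
\int_J\beta\,dt\le k_0/9 .
\end{equation}
This choice does not depend on $\Lambda$.

Let $t_*$ be a maximum point of $\Phi_{z_0}$ on $J$, and let $u_0\in\cH_0$ have norm $1$. Let $u\colon J\to\cH$ solve
\[
D_tu+\Pi Gu=0,\qquad u(t_*)=u_0 .
\]
Then $u=\sum_{k\ge0}u_k$, where $u_{k+1}(t)=-i\int_{t_*}^t\Pi Gu_k\,ds$. We have $u_k(t)\in\cH_{rk}$, and $\mn{u_k(t)}\le(k_0/9)^k/k!$ by \eqref{small}. If $k<k_0$, then $Gu_k\in\cH$. If $k\ge k_0$, then $\mn{u_k(t)}\le3^{-k}$, since $k!\ge(k/3)^k$. Therefore
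\begin{equation}\label{dyson}
\mn{u(t)}\le\exp(k_0/9),\qquad\mn{(1-\Pi)Gu(t)}\le2\beta(t)\exp(-k_0).
\end{equation}

Put $g(t)=\exp\big(-i\int_{t_*}^t\tilde c\,ds\big)u(t)$. The modulus of the scalar factor is comparable to $\exp(\Phi_{z_0}(t)-\Phi_{z_0}(t_*))\le1$. We have $|\Phi_{z_0}'|\ls1/\kappa$ and $\rho^2K/2\ge3k_0/2$. So \eqref{peak} and \eqref{dyson} give
\[
\mn{g(t)}\ls\exp(-k_0)\qquad\text{when }\dist(t,\partial J)\le\kappa .
\]
For the same reason $\dist(t_*,\partial J)/\kappa\to\infty$. Since $\kappa\beta\to0$, we also have $\mn{g(t)}\gs1$ when $|t-t_*|\le\kappa$.

Choose $\zeta\in C_0^\infty(J)$ with $\zeta=1$ where $\dist(t,\partial J)\ge\kappa$ and with $\zeta^{(k)}=O(\kappa^{-k})$. Put $v=\zeta Vg$. Then
\[
\mn v\cong\mn g_{L^2(J\times\br^{n-1})}\gs\kappa^{1/2},
\]
and
\[
\mn{(D_t+R)v}\le\mn{\zeta'g}+\mn{\zeta(1-\Pi)Gg}\ls\kappa^{-1}\exp(-k_0)\ls\kappa^{\rho^2\Lambda/r-1}.
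\]
The required estimate follows if we take $\rho^2\Lambda/r\ge N_2+2$.

It remains to check that $v$ is regular. Elements of $\cA^0$ have norm $O(\kappa^{-\varepsilon})$ on $\cH$, for every $\varepsilon>0$. We have $\kappa D_tg=-\kappa\Pi(\tilde c+G)g$ with $\kappa(\tilde c+G)\in\cA^0$. Repeated differentiation gives $\mn{(\kappa\partial_t)^kg(t)}\ls\kappa^{-\varepsilon}\mn{g(t)}$, and these derivatives lie in $\cH$. The regularity of $v$ now follows from the properties of $V$ and $\zeta$.
\end{proof}

\section{The proof of Theorem~\ref{mainthm}}\label{pfsect}

Let $v$ be a regular family, and put $u=BUWv\in C_0^\infty(Y)$, with $B$ as in \eqref{BQ}. The support of $\psi$ is compact and disjoint from $\wf(A)$ and from the zero section. Hence, modulo terms which are $O(h^\infty)\mn v$, we have
\[
\mn u_{(s)}\cong h^{-s}\mn u,\qquad\mn{P^*u}_{(s)}\cong h^{-s}\mn{P^*u},\qquad\mn{Au}_{(0)}=0
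\]
for every real $s$. The middle term on the right of \eqref{solvest} can be absorbed for small $h$. Thus
\[
\mn u\ls h^{-N_0}\mn{QWv}+h\mn v
\]
for an integer $N_0\ge0$ which depends only on $m$ and the indices in \eqref{solvest}.

The symbol of $U^{-1}BU$ is $(\psi\ol a_j)\circ\chi+O(h)$, and its leading term has modulus $1$ on $I\times\{0\}$. Subtracting the value at $(t,0)$ and using Lemma~\ref{taylorlem} with $N=1$, we find that $\mn u=(1+O(\kappa))\mn v$. Since $h\ge\kappa^6$, every regular family satisfies
\begin{equation}\label{apriori}
\mn v\ls\kappa^{-6N_0}\mn{QWv}
\end{equation}
for large $j$.

Now apply Proposition~\ref{prepprop} with $N=6N_0+4$, which gives $R$ and $N_1$. Then apply Proposition~\ref{transprop} with $N_2=2N+N_1$. By \eqref{prepest}, the resulting regular family $v\ne0$ satisfies $\mn{QWv}\ls\kappa^N\mn v$. This contradicts \eqref{apriori} as $j\to\infty$. So $P$ is not microlocally solvable at $\Gamma$, and Theorem~\ref{mainthm} is proved. \qed

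\section{The proof of Theorem~\ref{sharpthm}}\label{sharp}

The first two examples combine two estimates. At frequencies well below $\kappa^{-5}$, a real cubic term lets waves escape faster than the subprincipal symbol can confine them. At higher frequencies the complex part of $p$ gives a subelliptic estimate. The two ranges overlap as soon as the exponent in \eqref{c2} or \eqref{c3} is lowered.

The escape is expressed by the following lemma. It is a global form, for the model potential, of the estimate at an inflection point due to Christianson and Metcalfe \cite{CM}. We need it uniformly in the energy, so we include a proof.

\begin{lem}\label{cubiclem}
There is a constant $C$ such that $\mn u\le C\mn{(D_x^2+x^3-E)u}$ for all $u\in C_0^\infty(\br)$ and $E\in\br$.
\end{lem}

\begin{proof}
Put $V=E-x^3$, $f=u''+Vu$ and $r=1+|E|^{1/3}$. All constants in this proof are absolute.

For $x\le-2r$ we have $V\cong|x|^3$. The Liouville--Green functions $g_\pm=V^{-1/4}\exp(\pm i\int V^{1/2}dx)$ satisfy $g_\pm''+Vg_\pm=O(x^{-2})g_\pm$ there, and their Wronskian has modulus $2$. Put $m_\pm=u'g_\pm-ug_\pm'$ and $m=|m_+|+|m_-|$. Then
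\[
|u|\ls|x|^{-3/4}m,\qquad|u'|\ls|x|^{3/4}m,\qquad|m_\pm'|\ls|x|^{-3/4}|f|+|x|^{-7/2}m .
\]
Integration from $-\infty$ and Gronwall's lemma give $m\ls r^{-1/4}\mn f$. Hence
\[
\mn u_{L^2(-\infty,-2r)}\ls\mn f,\qquad\mn{u'}_{L^2(-3r,-2r)}\ls r\mn f .
\]
Multiplying $u$ by a fixed cutoff function of $x/r$, we can therefore reduce to the case $\supp u\subset[-3r,\infty)$.

The function $\mathcal E=|u'|^2+V|u|^2$ satisfies $\mathcal E'=-3x^2|u|^2+2\re f\ol{u'}$. By integration,
\[
3\mn{xu}^2\le2\mn f\mn{u'},\qquad\sup\mathcal E\le2\mn f\mn{u'} .
\]
The part of $\supp u$ where $V>0$ lies in $[-3r,r]$, so $\int_{V>0}V|u|^2\,dx\le8r\mn f\mn{u'}$. We also have $\mn{u'}^2-\int V|u|^2dx\le\mn f\mn u$. Adding these estimates and absorbing $\mn{u'}$, we get
\[
\mn{u'}^2+\int\big(|V|+rx^2\big)|u|^2\,dx\ls r^2\mn f^2+\mn f\mn u .
\]
The left side is $\gs r^3\mn u^2$, because $\mn u^2\le\mn{u'}^2+\mn{xu}^2$ and $|E|\ls|V|+rx^2$. Since $r\ge1$, the lemma follows.
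\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharpthm}]
We use coordinates $(t,x_1,x_2,y_1,y_2)$ with dual coordinates $(\tau,\xi,\eta)$. For $\eta_2>0$ put $\lambda=\eta_2$ and $\theta=\eta_1/\eta_2$. Let $k\ge4$ be even. We define formally selfadjoint operators in $(t,x)$ by
\begin{align*}
\cR_1=\cR_2&=\theta^kD_t+\lambda^{-1}D_{x_1}^2+\lambda x_1^3,\qquad\cR_3=\theta^kD_t,\\
\cI_1&=\theta^{3k-2}D_{x_1}+\theta^{k-1}t,\\
\cI_2&=\lambda\theta^{4k-3}x_2-t\lambda^{-1}D_{x_2}^2+\theta^{k-1}t,\\
\cI_3&=\lambda^{-1}D_{x_1}^2+\lambda\theta^{2k-2}x_1^2+\theta^{k-1}t .
\end{align*}
For $\nu=1,2,3$, the operator $\lambda^{4k}(\cR_\nu+i\cI_\nu)$ is a polynomial in $\eta$. Substituting $D_y$ for $\eta$ gives a differential operator $P_\nu$ of order $4k+1$. Its subprincipal symbol is $i\lambda^{4k}\theta^{k-1}t$, and the other terms make up its principal symbol $p$.

\smallskip
\emph{The hypotheses.} Let $a_j=1$, and let $\Gamma_j$ be given by $|t|\le1/4$, $x=y=0$, $\tau=0$, $\xi=0$, $\lambda=1$ and $\theta=1/j$. On $\Gamma_j$ we have $p=0$ and $d\re p=\theta^kd\tau$. So $\{\Gamma_j\}$ is a uniform family with $\kappa_j\cong\theta^k$, converging to the segment $\Gamma$ where $\theta=0$. The integral in \eqref{well}, taken from $t=0$, is $\cong j$. Thus \eqref{well} holds.

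Let $L_j$ be spanned by $\partial_t$, $\partial_x$ and $\partial_y$. Then $\hess\re p\,(l,\cdot)=0$ for $l\in L_j$, so $L_j$ is grazing. For the imaginary part we find on $\Gamma_j$:
\[
\begin{array}{c|c|c}
&d\im p&\hess\im p\,(l,\cdot)\\ \hline
P_1&\theta^{3k-2}d\xi_1&0\\
P_2&\theta^{4k-3}dx_2&dx_2(l)\,d(\eta_1^{4k-3}\eta_2^4)\\
P_3&0&2\theta^{2k-2}dx_1(l)\,dx_1
\end{array}
\]
Hence \eqref{graz} holds in all three cases. The operator $P_1$ satisfies \eqref{c2} with the exponent $2-2/k$, the operator $P_2$ satisfies \eqref{c3} with the exponent $3-3/k$, and $P_3$ satisfies \eqref{c1} with the exponent $1-2/k$. In each case the other two conditions hold as stated. This gives (1) and (2) when $k\ge3/\varepsilon$.

\smallskip
\emph{The estimates.} Let $\Omega=\{|t|<1/2,\ |x|<1\}$. We claim that there are $c,\theta_0>0$ such that
\begin{equation}\label{exest}
\mn{(\cR_\nu-i\cI_\nu)u}\ge c\lambda^{-1}\mn u,\qquad u\in C_0^\infty(\Omega),\quad\lambda\ge1,\quad|\theta|\le\theta_0 .
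\end{equation}

For $\nu=3$ we use that $\lambda^{-1}D_{x_1}^2+\lambda\theta^{2k-2}x_1^2\ge|\theta|^{k-1}$. Since $|t|<1/2$, this gives $\w{\cI_3u,u}\ge\mn{D_{x_1}u}^2/2\lambda$. Now \eqref{exest} follows from Poincar\'e's inequality.

For $\nu=1,2$ we use the identity
\[
\mn{(\cR_\nu-i\cI_\nu)u}^2=\mn{\cR_\nu u}^2+\mn{\cI_\nu u}^2+\w{-i[\cR_\nu,\cI_\nu]u,u},
\]
in which
\[
-i[\cR_1,\cI_1]=3\lambda\theta^{3k-2}x_1^2-\theta^{2k-1},\qquad-i[\cR_2,\cI_2]=\theta^k\lambda^{-1}D_{x_2}^2-\theta^{2k-1}.
\]
A Fourier transformation in $t$, the substitution $x_1=\lambda^{-2/5}x$ and Lemma~\ref{cubiclem} give $\mn{\cR_\nu u}^2\ge c\lambda^{-2/5}\mn u^2$. From $[x_1,\cI_1]=i\theta^{3k-2}$ and $[D_{x_2},\cI_2]=-i\lambda\theta^{4k-3}$ we get
\[
\theta^{3k-2}\mn u^2\le2\mn{x_1u}\,\mn{\cI_1u},\qquad\lambda|\theta|^{4k-3}\mn u^2\le2\mn{D_{x_2}u}\,\mn{\cI_2u} .
\]
Since $k$ is even, it follows that both
\[
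\mn{\cI_1u}^2+3\lambda\theta^{3k-2}\mn{x_1u}^2\qquad\text{and}\qquad\mn{\cI_2u}^2+\theta^k\lambda^{-1}\mn{D_{x_2}u}^2
\]
are at least $\lambda^{1/2}|\theta|^{9k/2-3}\mn u^2$. Altogether,
\begin{equation}\label{three}
\mn{(\cR_\nu-i\cI_\nu)u}^2\ge\big(c\lambda^{-2/5}+\lambda^{1/2}|\theta|^{9k/2-3}-|\theta|^{2k-1}\big)\mn u^2 .
\end{equation}
Taking the geometric mean with weights $5/9$ and $4/9$, we obtain
\[
\tfrac c2\lambda^{-2/5}+\lambda^{1/2}|\theta|^{9k/2-3}\ge c'|\theta|^{2k-4/3}.
\]
For small $\theta_0$ this dominates $|\theta|^{2k-1}$. So the right side of \eqref{three} is at least $\frac c2\lambda^{-2/5}\mn u^2$, which proves \eqref{exest}.

\smallskip
\emph{The solvability.} Let $f\in L^2_{loc}$. We may assume that $f$ has compact support. Let $\Pi$ be the Fourier multiplier given by the characteristic function of $\{\eta_2>1,\ |\eta_1|<\theta_0\eta_2\}$. By \eqref{exest} and Plancherel's theorem,
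\[
|\w{\Pi f,u}|\le\mn f\,\mn{\Pi u}\le C\mn f\,\mn{P_\nu^*u},\qquad u\in C_0^\infty(\Omega\times\br^2).
\]
The Hahn--Banach theorem gives $v\in L^2$ with $P_\nu v=\Pi f$ in $\Omega\times\br^2$. The function $f-\Pi f$ has no wave front set where $|\eta_1|<\theta_0\eta_2$. So $P_\nu$ is microlocally solvable at every compact subset of the neighborhood $\{(t,x)\in\Omega,\ |\eta_1|<\theta_0\eta_2\}$ of $\Gamma$. Condition $(\Psi)$ follows from Lemma~\ref{solvlem}, and (3) is proved.
\end{proof}

\begin{rem}\label{lastrem}
The operator in Example~\ref{simplex} corresponds to $\lambda^2(\cR_2+i\cI)$ with $k=2$ and $\cI=\lambda\theta^3x_2-t\lambda^{-1}D_{x_2}^2+t$. The proof of \eqref{three} now gives the factor $c\lambda^{-2/5}+\lambda^{1/2}\theta^4-\theta^2$. The geometric mean is $c'|\theta|^{16/9}$, which dominates $\theta^2$. Solvability follows as above.
\end{rem}

\begin{rem}
The exponents cannot be lowered even if $\Sigma_2$ is assumed to be an involutive manifold. The operators $D_{y_1}^2P_\nu$ are also solvable near $\Gamma$, and their double characteristics there form the hypersurface $\eta_1=0$. For these operators $\kappa_j\cong\theta^{k+2}$, so the exponents found above are only multiplied by $k/(k+2)$.
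\end{rem}

\begin{proof}[Proof of Corollary~\ref{maincor}]
Let $\alpha\ge3$ and $\beta\ge1$, and put $q=a_jp$. Then \eqref{da} gives \eqref{c2} and \eqref{c3}, so by Theorem~\ref{mainthm} it suffices to prove \eqref{c1}. We have
\[
dq\wedge d\ol q=|a_j|^2dp\wedge d\ol p+2i\im(a_j\ol p\,dp\wedge d\ol a_j)+|p|^2da_j\wedge d\ol a_j .
\]
On $\Gamma_j$ we know that $p=0$, $dp(l)=O(\kappa_j^4)$ and $dp\wedge d\ol p=O(\kappa_j^5)$. So \eqref{db} shows that the derivative of $d\re q\wedge d\im q$ in the direction $l$ is $O(\kappa_j^3)$. We evaluate this $2$-form on $(v,l')$, where $v$ is a unit vector with $d\re q\,(v)\cong\kappa_j$. By \eqref{graz} and \eqref{da}, the terms containing $\hess\re q$ are $O(\kappa_j^5)$. Since $d\re q\,(l')=0$, we are left with
\[
d\re q\,(v)\,\hess\im q\,(l,l')=O(\kappa_j^3),
\]
which is \eqref{c1}.

Conversely, the table above shows that $P_2$ satisfies \eqref{da} and \eqref{db} with $\alpha=3-3/k$ and $\beta=3-4/k$. For large $k$ this covers any pair with $\beta\le\alpha<3$. The operator $P_3$ satisfies them with any $\alpha$ and $\beta=1-2/k$, which covers $\beta<1$. Both are solvable at $\Gamma$ and satisfy $(\Psi)$ in a conic neighborhood. To have $(\Psi)$ everywhere, compose with a cutoff operator which is the identity microlocally near $\Gamma$ and has a nonnegative principal symbol supported in that neighborhood.
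\end{proof}

\end{document}
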